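# The Parisi Breakpoint as a Quantum–Dynamical Exponent of Fermionic Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exact long–time law of the fermion propagator in the Parisi solution of the infinite–range fermionic Ising spin glass at nonzero temperature. It holds for any number $K$ of steps of replica permutation symmetry breaking (RPSB), and for continuous breaking. At half filling and in zero field, throughout the ordered phase, the propagator oscillates with the single–valley susceptibility $\bar\chi$ as its frequency. Its envelope is $t^{-m_*}\exp(-\theta Tt-T\bar\chi t^2/2)$, where $\cos\theta=-e^{-\bar\chi/2T}$ and the exponent $m_*$ is exactly the breakpoint of the Parisi function. The derivation continues Parisi's equation to a complex strip and shows that the frozen–field distribution has no zeros there. Magnetic field, doping and a Hubbard coupling are included under an explicit condition. We also show that the two–valley correlation of the local density of states determines the *entire* Parisi function, at any field and filling. The error of this reconstruction is proportional to $T$, so that it still resolves the Parisi function as $T\to0$.

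## I. Introduction

This paper shows how the Parisi order parameter [1] can be read off from the one–fermion correlations of a spin glass. Oppermann and Rosenow [2] discovered that RPSB controls these correlations, and spoke of a quantum–dynamical image of the Parisi scheme. They calculated the real–time propagator at $T=0$ for $K=0$ and $K=1$ and found oscillating $1/t$ tails. They argued that these tails disappear at $K=\infty$, where the hard gap closes to a pseudogap.

The energy spectrum has since become well understood. Pérez Castillo and Sherrington [3] mapped the density of states onto a classical distribution of local fields. For the Sherrington–Kirkpatrick (SK) model this distribution follows from a diffusion equation [4]. Its linear pseudogap and its low temperature scaling form were obtained by Sommers and Dupont and by Pankov [4,5], and the convergence in $K$ was followed to high orders [6]. Recently Lopatto [7] proved that the SK order parameter is continuous below its top atom. He and H.-B. Chen [8] also bounded the weight of that atom.

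These results concern real fields and energies. At $T>0$ the long–time behaviour is governed by singularities at complex fields. To our knowledge it has not been determined for any solution with RPSB, nor has the image of Ref. [2] been inverted.

We address both questions. Section V derives the long–time law, Eq. (16), with its amplitude and without any smoothness assumption on the Parisi function. Replica symmetry breaking turns out to change an *exponent* of the propagator, and this effect survives at $K=\infty$. Section VI gives the inversion formula, Eq. (23). It uses equilibrium spectra of single sites, whereas the known dynamical route to the Parisi function uses the response of an aging system [9].

As in Ref. [2], we start from the replica solution for the correlation functions, recalled in Section III A. Everything after it is derived without approximation. We do not prove that the finite–$N$ correlations converge to this solution. The corresponding formula for the free energy is a theorem of Panchenko [10].

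## II. The Model and its One–Fermion Correlations

We consider

$$
\mathcal K=-\sum_{i<j}J_{ij}\sigma_i\sigma_j-H\sum_i\sigma_i+U\sum_i\left(n_{i\uparrow}-\tfrac12\right)\left(n_{i\downarrow}-\tfrac12\right)-\mu\sum_{i,\lambda}n_{i\lambda},
\tag{1}
$$

with $\sigma_i=n_{i\uparrow}-n_{i\downarrow}$ and independent centered gaussian $J_{ij}$ of variance $1/N$. The model solved in Ref. [2] has $U=0$.

Let $h_i=H+\sum_jJ_{ij}\sigma_j$ and $E_i=-h_i+U(n_{i\downarrow}-\frac12)$. The operator $E_i$ commutes with $\mathcal K$ and with $a_{i\uparrow}$, and $a_{i\uparrow}(t)=e^{-i(E_i-\mu)t}a_{i\uparrow}$. The retarded propagator at $t>0$ and the local density of states are therefore

$$
G^R_\uparrow(t)=-ie^{i\mu t}g(t),\qquad g(t)=\left[\langle e^{-iE_it}\rangle\right]_{av},\qquad \rho_i(E)=\langle\delta(E-E_i)\rangle .
\tag{2}
$$

The other spin direction follows from $H\to-H$.

## III. Basic Elements of the Parisi Solution

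### A. Order parameters and selfconsistency

The order parameters are $\tilde q=[\langle\sigma^2\rangle]_{av}$ and the overlap distribution $P$, a probability measure on $[0,\tilde q]$. Let $q_*$ be the largest point of its support. The breakpoint and the two susceptibilities are

$$
m_*=P(q<q_*),\qquad \bar\chi=\beta(\tilde q-q_*),\qquad \chi=\beta\int(\tilde q-q)\,P(dq).
\tag{3}
$$

In the $K$–step notation of Ref. [2], $q_*=q_1$ and $m_*=m_1$.

We use the scaled variables

$$x=\beta h,\quad b=\beta H,\quad s=\beta^2q,\quad s_*=\beta^2q_*,\quad L=\beta^2\tilde q,\quad \tau=Tt.$$

We also regard $P$ as a measure in $s$ and put $m(s)=P([0,s])$. Parisi's equation and the associated diffusion of the local field [4] read

$$
\partial_s\Phi_s=-\tfrac12\left(\Phi_s''+m(s)\Phi_s'^2\right),\qquad \Phi_L(x)=\ln\left(\cosh x+e^{-\beta U/2}\cosh\beta\mu\right)-\tfrac12\beta\bar\chi,
\tag{4}
$$

$$
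dX_s=m(s)\Phi_s'(X_s)\,ds+dW_s,\qquad X_0=b.
\tag{5}
$$

Here $W$ is a Brownian motion, and the constant in $\Phi_L$ is chosen for convenience. Given $X_L=x$, the site is in one of the states $\uparrow,\ \downarrow,\ 0,\ \uparrow\downarrow$ with probabilities proportional to

$$e^{x},\qquad e^{-x},\qquad e^{-\beta U/2-\beta\mu},\qquad e^{-\beta U/2+\beta\mu}.$$

With $\mathbb E$ denoting the average over these variables, the replica solution is

$$
g(t)=\mathbb E\,e^{-iEt},\qquad E=-TX_L+U\left(n_\downarrow-\tfrac12\right).
\tag{6}
$$

For a step function $m(s)$ and $U=0$ this is the nested gaussian integral of Ref. [2].

We use the standard properties of Eq. (4) [11]. The function $\Phi_s$ is even and strictly convex, and $|\Phi_s'|\le1$. Its $x$–derivatives are bounded and jointly continuous in $(s,x)$. Convergence of $m$ in $L^1$ implies uniform convergence of $\Phi$.

Put $D(s)=\mathbb E\,\Phi_s'(X_s)^2-T^2s$. The first variation of the Parisi functional is $\frac12\int\delta m\,D\,ds$ [11]. The selfconsistency equations for the overlaps and for the block sizes are

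$$
D(s)=0,\qquad \int_s^{s'}D(r)\,dr=0\qquad\text{for all }s,s'\in\operatorname{supp}P .
\tag{7}
$$

They hold for the $K$–step saddle points and for the minimizing $P$. The remaining equation $\tilde q=\mathbb E\sigma^2$ gives $\tilde q-q_*=\mathbb E\operatorname{Var}(\sigma|X_{s_*})$, so that $\bar\chi>0$. Selfconsistency is needed only for the applications in Section V D.

### B. Bridge representation of the propagator

Let $Y$ be a Brownian motion started at $b$. Itô's formula and Eq. (4) give

$$d[m(s)\Phi_s(Y_s)]=\Phi_s\,P(ds)+m\Phi_s'\,dY_s-\tfrac12m^2\Phi_s'^2\,ds .$$

The last two terms form the Girsanov exponent of Eq. (5). We condition on the endpoint and write $\gamma_s$ for the centered gaussian density of variance $s$. The density of $X_s$ is then $e^{P([0,s))\Phi_s(x)}Q_s(x)$, with

$$
Q_s(x)=\gamma_s(x-b)\,\mathbb E\,w_s(x),\qquad
w_s(x)=\exp\left[-\int_{[0,s)}\Phi_r\left(b+(x-b)\frac rs+B_r\right)P(dr)\right].
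\tag{8}
$$

Here $B$ is a Brownian bridge that vanishes at $r=0$ and $r=s$. For real $x$ this factorization is known [7,8,11]. We abbreviate $Q=Q_{s_*}$ and $w=w_{s_*}$.

On $[s_*,L]$ one has $m=1$, so $e^{\Phi}$ solves the backward heat equation. This gives

$$
\Phi_{s_*}(x)=\ln(\cosh x+\zeta),\qquad \zeta=e^{-\beta(\bar\chi+U)/2}\cosh\beta\mu .
\tag{9}
$$

In particular $\Phi_s\ge0$ on the real axis for $s\le s_*$.

The transition density from $X_{s_*}=x$ to $X_L=x'$ is $\gamma_{\beta\bar\chi}(x'-x)e^{\Phi_L(x')-\Phi_{s_*}(x)}$. The factor $e^{\Phi_L}$ cancels the normalization of the four site probabilities, so the $x'$ integral in Eq. (6) is gaussian. It yields

$$
g(t)=e^{-T\bar\chi t^2/2}\int_{-\infty}^\infty e^{i\tau x}\,\mathcal N(x,t)\,(\cosh x+\zeta)^{m_*-1}\,Q(x)\,dx,
\tag{10}
$$

where

$$\mathcal N(x,t)=\cosh\left(x+i(\bar\chi+U/2)t\right)+e^{-\beta(\bar\chi+U)/2}\cosh\left(\beta\mu-iUt/2\right).$$

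## IV. The Replica Symmetric Approximation

In this section and the next we assume $T>0$, $q_*>0$ and $\zeta\neq1$. The zeros $z_j$ of $\cosh z+\zeta$ in the upper half plane that lie closest to the real axis are simple. Denote their height by $\theta$.

* For $\zeta<1$ there is one zero, $z_0=i\theta$, with $\theta=\arccos(-\zeta)\in[\pi/2,\pi)$.
* For $\zeta>1$ there are two, $z_\pm=\pm\operatorname{arcosh}\zeta+i\pi$, and $\theta=\pi$.

At $U=0$, the inequality $\zeta<1$ is the finite temperature form of the condition $|\mu|<\bar\chi/2$ of Ref. [2].

Under replica symmetry $m_*=0$ and $Q$ is a gaussian. The integrand of Eq. (10) has only poles, and the residue theorem gives

$$
g(t)=2\pi e^{-T\bar\chi t^2/2}\left[\sum_j e^{i\tau z_j}\frac{\mathcal N(z_j,t)\,Q(z_j)}{-i\sinh z_j}+o(e^{-\theta\tau})\right].
\tag{11}
$$

No power of $t$ appears.

For $m_*>0$ the explicit poles in Eq. (10) become branch points. This alone does not determine the decay, because $Q$ now contains the whole Parisi hierarchy. It could have singularities closer to the real axis. It could also be singular at $z_j$, or vanish there. We now control these possibilities.

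## V. The Propagator with Broken Replica Permutation Symmetry

Let $P$ be any probability measure with

$$
m_*<1,\qquad m_*\theta\le\pi/2 .
\tag{12}
$$

Section V D shows that this condition holds automatically at half filling in zero field.

### A. Continuation of Parisi's equation to a strip

Let $S$ be the strip $|\operatorname{Im}z|<\theta$. We call $\Phi$ *admissible* if

* it is holomorphic in $S$,
* on the real axis it is real and $|\Phi'|\le1$,
* $\operatorname{Im}\Phi'\ge0$ in the upper half of $S$.

The map $\omega=e^{\pi z/\theta}$ sends $S$ to the plane cut along $(-\infty,0]$. We use the following form of Nevanlinna's theorem [12]. Suppose a function is holomorphic on the cut plane, nonnegative on $(0,\infty)$, and has nonnegative imaginary part in the upper half plane. Then it equals $c_0+c_1\omega+\int\omega(\omega+r)^{-1}\lambda(dr)$, with $c_0,c_1\ge0$ and a positive measure $\lambda$ on $(0,\infty)$.

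Apply this to $1+\Phi'$. Boundedness on the real axis forces $c_1=0$. Substituting $r=e^{\pi a/\theta}$ gives

$$
\Phi'(z)=c+\int\tanh\frac{\pi(z-a)}{2\theta}\,\nu(da),\qquad \nu\ge0,\quad |c|+\nu(\mathbb R)\le1 .
\tag{13}
$$

Let $0\le y<\theta$ and $d=\theta-y$, and let $I$ be an interval of length $|I|\le1$. Then

$$
\begin{aligned}
|\operatorname{Im}\Phi(u+iy)|&\le y,\\
-2\ln(\theta/d)\le\operatorname{Re}\Phi(u+iy)-\Phi(u)&\le0,\\
\int_I|\Phi'(u+iy)|\,du&\le C\ln(1+|I|/d),
\end{aligned}
\tag{14}
$$

with an absolute constant $C$.

To obtain the first two lines, integrate Eq. (13) vertically and use

$$\cosh(v+i\varphi)/\cosh v=\cos\varphi+i\tanh v\,\sin\varphi,\qquad \varphi=\pi y/2\theta .$$

This number has argument at most $\varphi$ in absolute value. Its modulus lies between $\cos\varphi\ge d/\theta$ and $1$. The third line follows from $|\tanh(\pi(u+iy)/2\theta)|\le C[1+(|u|+d)^{-1}]$.

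We now show that *$\Phi_s$ is admissible for every $s\le s_*$.* At $s=s_*$ this follows from

$$\operatorname{Im}\Phi_{s_*}'(u+iy)=\frac{\sin y\,(\zeta\cosh u+\cos y)}{|\cosh(u+iy)+\zeta|^2}\ge0,\qquad 0<y<\theta .$$

A step of length $r$ with constant $m\in(0,m_*]$ maps $\Phi$ to

$$\tilde\Phi(z)=\frac1m\ln\int\gamma_r(v)\,e^{m\Phi(z+v)}\,dv .$$

By Eqs. (12) and (14) we have $m|\operatorname{Im}\Phi|<\pi/2$. The integrand therefore has positive real part, and $\tilde\Phi$ is holomorphic in $S$.

Fix $y>0$ and put $R(v)=\operatorname{Re}e^{m\Phi(v+iy)}>0$. Then

$$\tan\left[m\operatorname{Im}\tilde\Phi(u+iy)\right]=\frac{\int\gamma_r(u-v)R(v)\tan[m\operatorname{Im}\Phi(v+iy)]\,dv}{\int\gamma_r(u-v)R(v)\,dv}.$$

The $u$–derivative of the right side is $1/r$ times the covariance of $v$ with a nondecreasing function of $v$. It is nonnegative, so $\operatorname{Im}\tilde\Phi'\ge0$. On the real axis $\tilde\Phi'$ is an average of $\Phi'$. Hence $\tilde\Phi$ is admissible. A step with $m=0$ is a gaussian convolution and also preserves admissibility.

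This covers every finite $K$. A general $m(s)$ on $[0,s_*)$ is an $L^1$ limit of step functions bounded by $m_*$. The corresponding solutions converge on the real axis and are locally bounded in $S$ by Eq. (14). By Vitali's theorem they converge in $S$, and the limit is admissible.

### B. Absence of zeros

For $z=u+iy\in S$, the argument of $\Phi_r$ in $w(z)$ has imaginary part $yr/s_*$. Thus $w$ and $Q$ are holomorphic in $S$. For every realization of the bridge, the first line of Eq. (14) gives

$$|\arg w(z)|\le\alpha\equiv\theta\int_{[0,s_*)}\frac r{s_*}\,P(dr)<\frac\pi2 .$$

Different bridges therefore cannot cancel. The second line of Eq. (14) gives $|w(u+iy)|\ge w(u)$, and so

$$
|\mathbb E\,w(z)|\ge\cos\alpha\;\mathbb E|w(z)|,\qquad |Q(u+iy)|\ge\cos\alpha\;Q(u)>0 .
\tag{15}
$$

This is a property of Lee–Yang type for the distribution of frozen fields. It holds uniformly up to the edge of the strip.

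### C. The long–time law at arbitrary $K$

The contour in Eq. (10) can now be raised to $\operatorname{Im}z=\theta-1/\tau$. For continuous RPSB the function $Q$ need not be regular at $z_j$. However, the levels close to $q_*$ carry little weight, and Appendix A shows that they cannot alter the exponent. We obtain the central result.

*Let $T>0$, $q_*>0$ and $\zeta\ne1$, and assume Eq. (12). Then, as $t\to\infty$,*

$$
g(t)=\frac{2\pi\,e^{-T\bar\chi t^2/2}}{\Gamma(1-m_*)\,(Tt)^{m_*}}\sum_je^{iz_jTt}\,Q\left(z_j-\frac i{Tt}\right)\left[(-i\sinh z_j)^{m_*-1}\mathcal N(z_j,t)+o(1)\right],
\tag{16}
$$

*with principal powers. The amplitudes $|Q(z_j-i/Tt)|$ are bounded away from zero and grow more slowly than every positive power of $t$. Moreover $Q(z_j-i/Tt)$ converges to a nonzero constant if*

$$
\int_{q<q_*}|\ln(q_*-q)|\,P(dq)<\infty .
\tag{17}
$$

Condition (17) holds for every finite $K$, and for continuous RPSB with a bounded density below $q_*$. For $m_*=0$, Eq. (16) reduces to Eq. (11).

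### D. Half filling, doping and the SK limit

Since $\theta\le\pi$, condition (12) holds at any field and filling whenever $m_*\le\frac12$. In zero field, selfconsistency gives more. Appendix B shows that *every solution of Eq. (7) with $H=0$ and $\zeta<\sqrt2$ satisfies*

$$
m_*\le\frac{\max(1,\,2-\zeta)}{2+\sqrt2}.
\tag{18}
$$

For $\zeta\le1$ we have $\theta=\frac\pi2+\arcsin\zeta\le\frac\pi2(1+\zeta)$ and $(1+\zeta)(2-\zeta)\le\frac94<2+\sqrt2$. For $1<\zeta<\sqrt2$, Eq. (18) gives $m_*<\frac12$. In both cases Eq. (12) follows.

Consider now the half–filled model $H=\mu=U=0$, where $\zeta=e^{-\beta\bar\chi/2}<1$. The symmetry $B\to-B$ makes $Q(iy)$ real, and the phase bound makes it positive. *At every $T>0$ in the ordered phase and at every $K\le\infty$, Eq. (16) therefore gives*

$$
g(t)=A(t)\,(Tt)^{-m_*}\,e^{-\theta Tt-T\bar\chi t^2/2}\left[\cos(\bar\chi t+\theta)-\cos\theta+o(1)\right],
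\tag{19}
$$

$$\cos\theta=-e^{-\beta\bar\chi/2},\qquad A(t)=\frac{2\pi(\sin\theta)^{m_*-1}}{\Gamma(1-m_*)}\,Q\left(i\theta-\frac i{Tt}\right)>0 .$$

For the minimizing $P$ the exponent is strictly positive. Otherwise $P$ would be concentrated at $s_*>0$. Then $D(0)=D(s_*)=0$, and $D$ is strictly convex on $[0,s_*]$ by Eq. (B1). Hence $D<0$ between these points, and moving weight to $s=0$ would lower the functional.

Thus the oscillations of Ref. [2] persist in the full Parisi solution at every $T>0$. Their frequency measures $\tilde q-q_*$. The power of $t$ measures $1-m_*$, the probability that two replicas have the maximal overlap $q_*$.

The same derivation applies to the local field of the SK model, with $\zeta=0$ and $\mathcal N=\cosh(x+i\bar\chi t)$. Lopatto [7] proved that in any field $m_*<5/8$, and that $P$ has a bounded density immediately below $q_*$. Both (12) and (17) therefore hold. At all $T>0$ and $H$ with $q_*>0$,

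$$
\mathbb E\,e^{iht}=A\,(Tt)^{-m_*}\,e^{-\pi Tt/2-(1-q_*)t^2/2}\left[\sin\bar\chi t+o(1)\right]
\tag{20}
$$

with a constant $A\neq0$. Crisanti and Rizzo [13] estimate $m_*\approx0.55$ for $H=0$ and $T\to0$.

We have not determined the decay when Eq. (12) fails, nor on the line $\zeta=1$, where two zeros merge. Models with hopping are also outside this calculation.

## VI. Mesoscopic Fluctuations and the Full Parisi Function

The decay of the averaged propagator measures the top of the hierarchy. The remaining levels can be obtained from the multi–valley correlation introduced in Ref. [2],

$$C^{(2)}_\rho(E,E')=[\rho_i(E)\rho_i(E')]_{av}.$$

In this section $P$, $H$, $\mu$ and $U$ are arbitrary. In zero field, positive overlaps are selected as usual by $H\to0^+$.

In the Parisi solution two replicas are described by a branching diffusion [14]. One draws $s=\beta^2q$ from $P$ and runs Eq. (5) up to time $s$. One then continues two conditionally independent copies to their endpoints $X_L$ and $X_L'$. The function $C_\rho^{(2)}$ is the joint density of the two energies defined by Eq. (6). Its marginal is the averaged density of states $\rho(E)$.

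The law of the first path does not depend on $s$. Conditioning on $X_L=x$ therefore leaves $s$ distributed according to $P$. By Eq. (8) the conditioned path is $b+(x-b)r/L+B_r$, where the bridge on $[0,L]$ is weighted by $w_L(x)$. Hence

$$
X_L'-\frac sL\,x=b\left(1-\frac sL\right)+B_s+\int_s^Lm(r)\Phi_r'(X_r')\,dr+(W_L'-W_s').
\tag{21}
$$

The last increment is independent of the first path. We estimate the other two random terms.

The drift term is bounded by

$$\int_0^Lm(r)\,dr=\int(L-r)\,P(dr)=\beta\chi .$$

The covariance $c(s,r)$ of the unweighted bridge lies between $0$ and $L-r$. Gaussian integration by parts in the weighted measure gives

$$|\mathbb E B_s|=\left|\int_{[0,L)} c(s,r)\,\mathbb E\,\Phi_r'(X_r)\,P(dr)\right|\le\beta\chi .$$

Since each $\Phi_r$ is convex, $w_L$ is log–concave in $B$. The Brascamp–Lieb inequality [15] states that such a weight cannot increase the variance of a linear function of a gaussian vector. Thus $\operatorname{Var}B_s\le L-s$.

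The right side of Eq. (21) is therefore a term bounded by $|b|+2\beta\chi$, plus a term of mean square at most $2(L-s)$. Averaged over $P$, this mean square is at most $2\beta\chi$. Each energy differs from minus its local field by $|U|/2$. In physical units, and conditionally on $E$, we conclude that

$$
\left|E'-\frac q{\tilde q}E\right|\le E_0+|\xi|,\qquad E_0=|H|+|U|+2\chi,\qquad \mathbb E\,\xi^2\le2\chi T .
\tag{22}
$$

Define the normalized, integrated correlation

$$F_E(u)=\frac1{\rho(E)}\int_{E'/E\le u}C_\rho^{(2)}(E,E')\,dE' .$$

Chebyshev's inequality now gives the inversion formula. *For every $u$ and every $\eta>E_0/|E|$,*

$$
P\big(q\le(u-\eta)\tilde q\big)-\frac{2\chi T}{(\eta|E|-E_0)^2}\ \le\ F_E(u)\ \le\ P\big(q\le(u+\eta)\tilde q\big)+\frac{2\chi T}{(\eta|E|-E_0)^2}.
\tag{23}
$$

In particular $F_E(u)\to P(q\le u\tilde q)$ as $|E|\to\infty$, at every continuity point. This limit is the inverse of the Parisi function. Its scale $\tilde q$ is the fraction of singly occupied sites.

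The factor $T$ in Eq. (23) matters because the nontrivial part of the Parisi function lives on an interval of width $O(T)$ [2]. After multiplication by $\beta$, the error is uniform in temperature as long as the equilibrium susceptibility $\chi$ stays bounded. Thus $\beta F_E$ also determines the zero temperature order function $\lim_{T\to0}\beta P(q\le u\tilde q)$, at energies that need not grow as $T\to0$.

## Appendix A: Evaluation of the Fourier Integral

Write $m=m_*$. The function $\mathcal N$ is a combination of $1,e^z,e^{-z}$ with coefficients bounded in $t$. It suffices to treat one such function $n(z)$. We fix a realization of the bridge and raise the contour in Eq. (10) to $y=\theta-1/\tau$. This gives

$$
e^{1-\theta\tau}\int e^{i\tau u}\,n(z)\,\gamma_{s_*}(z-b)\,(\cosh z+\zeta)^{m-1}\,w(z)\,du,\qquad z=u+iy .
\tag{A1}
$$

The shift is allowed because $w$ is bounded on closed substrips of $S$, by Eq. (14) and $\Phi_r\ge0$. All estimates below are uniform in the bridge.

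### 1. Bounds on the weight

The argument of $\Phi_r$ in $w(z)$ lies at distance

$$d_r=\theta-yr/s_*\ \ge\ \max\{1/\tau,\ \theta(1-r/s_*)\}$$

from the edge of the strip. Given $\delta>0$, choose $s_0<s_*$ such that $P((s_0,s_*))\le\delta/\max(2,C)$. Use $d_r\ge1/\tau$ for $r>s_0$, and the second bound for $r\le s_0$. The last two lines of Eq. (14) give

$$
|w(u+iy)|\le C_\delta\tau^\delta,\qquad \int_I|\partial_u\ln w|\,du\le\delta\ln(1+\tau|I|)+C_\delta|I|\quad(|I|\le1).
\tag{A2}
$$

The first bound and Eq. (15) prove the stated bounds on the amplitudes.

Under condition (17), the function $\ln(1-r/s_*)$ is $P$–integrable on $[0,s_*)$. By Eq. (14) and dominated convergence, $w(z_j-i/\tau)$ then converges and stays uniformly bounded. Its average converges too, and the limit is nonzero by Eq. (15).

From now on let $2\delta<1-m$. Choose smooth cutoffs $\psi_j(u)$ with disjoint supports of length at most one, each equal to one near $u_j=\operatorname{Re}z_j$.

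### 2. Away from the zeros

On the support of $1-\sum_j\psi_j$, the factor $n\,\gamma_{s_*}(\cosh z+\zeta)^{m-1}$ and its derivative have gaussian bounds that are uniform in $\tau$. By Eq. (A2), the supremum and the variation of $w$ on a unit interval are $O(\tau^{2\delta})$. One integration by parts bounds this part of the integral by $O(\tau^{-1+2\delta})=o(\tau^{-m})$.

### 3. Near a zero

Put $u=u_j+v/\tau$, so that $i(z-z_j)=(1+iv)/\tau$. The part of the integral containing $\psi_j$ equals

$$
e^{i\tau u_j}\,\tau^{-m}\,w(z_j-i/\tau)\int e^{iv}(1+iv)^{m-1}k_\tau(v)\,\ell_\tau(v)\,dv,
\tag{A3}
$$

where

$$k_\tau=\psi_j(u)\,n(z)\,\gamma_{s_*}(z-b)\left[\frac{\cosh z+\zeta}{i(z-z_j)}\right]^{m-1},\qquad \ell_\tau=\frac{w(z)}{w(z_j-i/\tau)} .$$

The function $k_\tau$ is bounded, vanishes for $|v|>\tau$, and has derivative $O(1/\tau)$. It converges locally uniformly to

$$k_j=n(z_j)\,\gamma_{s_*}(z_j-b)\,(-i\sinh z_j)^{m-1}.$$

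By Eq. (A2),

$$|\ln\ell_\tau(v)|\le\delta\ln(1+|v|)+C_\delta|v|/\tau .$$

This holds for every $\delta>0$, so $\ell_\tau\to1$ locally uniformly.

It remains to control large $|v|$. On a block $V\le|v|\le2V$ with $V\ge1$, Eq. (A2) bounds both the supremum and the variation of $(1+iv)^{m-1}k_\tau\ell_\tau$ by $C_\delta V^{m-1+2\delta}$. Integrating by parts and summing over dyadic blocks, we find that $|v|>V$ contributes $O(V^{m-1+2\delta})$, uniformly in $\tau$. The integral in Eq. (A3) therefore converges to

$$k_j\int_{-\infty}^{\infty}e^{iv}(1+iv)^{m-1}dv=\frac{2\pi e^{-1}k_j}{\Gamma(1-m)} .$$

The last equality is the Fourier inversion of $\int_0^\infty p^{-m}e^{-(1+iv)p}\,dp=\Gamma(1-m)(1+iv)^{m-1}$.

### 4. Average over the bridge

After averaging, the error in Eq. (A3) is $o(\tau^{-m}\,\mathbb E|w(z_j-i/\tau)|)$. By Eq. (15) this is $o(\tau^{-m}|Q(z_j-i/\tau)|)$. The contribution away from the zeros obeys the same bound, since $|Q(z_j-i/\tau)|$ is bounded below. Inserting these results in Eqs. (A1) and (10) gives Eq. (16).

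## Appendix B: Bound on the Breakpoint

For $\zeta=0$ and the minimizing $P$, Eq. (18) is the bound $2-\sqrt2$ of Lopatto [7]. He also uses a maximum principle and an integration by parts. We need the bound for four states per site and for all solutions of Eq. (7), whose support may have gaps. Let $H=0$, $\zeta<\sqrt2$ and $m\equiv m_*>0$.

### 1. A consequence of selfconsistency

Itô's formula shows that $D'$ is Lipschitz and that, almost everywhere [11],

$$
D''(s)=\mathbb E\left[\Phi_s'''(X_s)^2-2m(s)\,\Phi_s''(X_s)^3\right].
\tag{B1}
$$

Take a point $s_1<s_*$ of the support. By Eq. (7), $D$ vanishes at both ends of $[s_1,s_*]$ and at an interior point. Hence $D'$ has two zeros there, and the right side of Eq. (B1) is nonnegative at some $r\in(s_1,s_*)$.

If $s_*$ is isolated in the support, choose $s_1$ to be the nearest other support point. Otherwise let $s_1\uparrow s_*$ and pass to the limit $r=s_*$. In both cases we obtain $r\in(0,s_*]$ such that $P([0,r))=m$, $m(s)=m$ on $[r,s_*)$, and

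$$
\mathbb E\left[\Phi_r'''^{\,2}-2m\,\Phi_r''^{\,3}\right]\ge0 .
\tag{B2}
$$

### 2. A pointwise estimate

For $x\ne0$ define the even function $\kappa=-\Phi'''/(\Phi'\Phi'')$. At $s=s_*$ put $v=(\cosh x+\zeta)^{-1}\in(0,(1+\zeta)^{-1}]$. Then

$$\Phi''=\zeta v+(1-\zeta^2)v^2,\qquad v'=-\Phi'v,\qquad \kappa=\frac{\zeta+2(1-\zeta^2)v}{\zeta+(1-\zeta^2)v}.$$

Thus $\kappa$ lies between $1$ and $2-\zeta$.

For a constant $k$, let $Z=\Phi'''+k\Phi'\Phi''$. Differentiating Eq. (4) on $[r,s_*)$ gives

$$-\partial_sZ=\tfrac12Z''+m\Phi'Z'+(3m-k)\Phi''Z+k(k-2m)\Phi'\Phi''^{\,2}.$$

The function $Z$ and all coefficients are bounded, and $Z=0$ at $x=0$. Choose

$$k_+=\max(1,\,2-\zeta,\,2m),\qquad k_-=\min(1,\,2-\zeta,\,2m).$$

For $k=k_+$, the source and the terminal value are nonnegative on $x>0$. For $k=k_-$ both are nonpositive. The maximum principle on the half line gives $k_-\le\kappa\le k_+$ at time $r$.

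### 3. Integration by parts

The density of $X_r$ is $e^{m\Phi_r}Q_r$. The integrand in Eq. (8) is jointly log–concave in $x$ and $B$, and marginals of log–concave functions are log–concave [15]. So $Q_r$ is log–concave and even, which implies $\Phi_r'Q_r'\le0$. Writing $\Phi''^{\,3}=\Phi''^{\,2}(\Phi')'$ and integrating by parts, we obtain

$$\mathbb E\,\Phi_r''^{\,3}\ge\mathbb E\left[(2\kappa-m)\,\Phi_r'^{\,2}\Phi_r''^{\,2}\right].$$

Together with Eq. (B2) this gives

$$\mathbb E\left[(\kappa^2-4m\kappa+2m^2)\,\Phi_r'^{\,2}\Phi_r''^{\,2}\right]\ge0 .$$

The quadratic is negative between its roots $(2\pm\sqrt2)m$. Since $m\le1$ and $\zeta<\sqrt2$, we have $k_->(2-\sqrt2)m$. The inequality therefore requires $k_+\ge(2+\sqrt2)m$. As $2m<(2+\sqrt2)m$, this means $\max(1,2-\zeta)\ge(2+\sqrt2)m$, which is Eq. (18).

## References

[1] G. Parisi, Phys. Rev. Lett. **43**, 1754 (1979); J. Phys. A **13**, L115 (1980).

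[2] R. Oppermann and B. Rosenow, *Parisi–Symmetry of the Many–Body Quantum Theory of randomly interacting fermionic systems*, arXiv:cond-mat/9803239.

[3] I. Pérez Castillo and D. Sherrington, arXiv:cond-mat/0506514.

[4] J. R. L. de Almeida and E. J. S. Lage, J. Phys. C **16**, 939 (1983); H.-J. Sommers and W. Dupont, J. Phys. C **17**, 5785 (1984); M. Thomsen, M. F. Thorpe, T. C. Choy, D. Sherrington and H.-J. Sommers, Phys. Rev. B **33**, 1931 (1986).

[5] S. Pankov, Phys. Rev. Lett. **96**, 197204 (2006).

[6] M. J. Schmidt and R. Oppermann, arXiv:0801.1756; R. Oppermann and M. J. Schmidt, arXiv:0803.3918.

[7] P. Lopatto, arXiv:2607.11756, Theorems 1.1 and 1.2; arXiv:2610.00127, Theorem 1.1.

[8] H.-B. Chen, arXiv:2607.18032.

[9] S. Franz, M. Mézard, G. Parisi and L. Peliti, Phys. Rev. Lett. **81**, 1758 (1998).

[10] D. Panchenko, Rev. Math. Phys. **17**, 793 (2005).

[11] A. Auffinger and W.-K. Chen, Probab. Theory Relat. Fields **161**, 817 (2015); A. Jagannath and I. Tobasco, Proc. Amer. Math. Soc. **144**, 3135 (2016), and Probab. Theory Relat. Fields **167**, 615 (2017). These papers use the terminal function $\ln\cosh x$. The facts quoted here rely only on its being even and strictly convex, with slope at most one and bounded derivatives.

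[12] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions* (de Gruyter, 2012), Theorem 6.2.

[13] A. Crisanti and T. Rizzo, Phys. Rev. E **65**, 046137 (2002).

[14] M. Mézard and M. A. Virasoro, J. Physique **46**, 1293 (1985). For a rigorous treatment of generic Ising models see A. Auffinger and A. Jagannath, arXiv:1802.07291.

[15] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976); A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
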